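# A decidable temporal logic of compact invertible dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Duque showed that an intuitionistic temporal logic is decidable over the class of all continuous maps. We consider homeomorphisms of compact metric spaces, and a language with future and past versions of 'next', 'until' and 'henceforth'. We prove that validity is decidable for the formulas in which every implication is either global or has an invariant side. These formulas define attractors, isolated invariant sets and α- and ω-limit sets. The valid ones include theorems that depend on compactness, such as Conley's attractor–repeller theorem and the Zubov–Ura–Kimura theorem. A sublanguage that still defines attractors is decidable in exponential time.

## 1. Introduction

A standard object of topological dynamics is a homeomorphism of a compact metric space [1]. Its theory concerns the remote future and the remote past: limit sets, attractors, repellers and isolated invariant sets [10]. The basic theorems use compactness, often to pass from one direction of time to the other. For instance, if every forward orbit meets a given open set, then so does every backward orbit.

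The dynamic topological logic project seeks a decidable logic in which theorems of topological dynamics can be stated and verified. We give such a logic for compact invertible systems.

### 1.1. Dynamic topological logic and its intuitionistic variant

Artemov, Davoren and Nerode [3] combined the interior operator with 'next'. Kremer and Mints [20] added 'henceforth', obtaining dynamic topological logic, $\mathsf{DTL}$. This logic is undecidable over continuous maps [16], although it becomes decidable over partition topologies [19] and over minimal systems [12].

Kremer [18] proposed an intuitionistic version, in which formulas denote open sets. Fernández-Duque [13] proved that a logic of this kind, with 'next', 'eventually' and a universal modality, is decidable over all continuous maps. He also showed that it expresses minimality and Poincaré recurrence. This logic was later axiomatized [7]. It has no past tenses, and it assumes neither compactness nor invertibility.

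### 1.2. Invertible systems

Homeomorphisms are harder. Their $\mathsf{DTL}$ is not computably enumerable over several classes of spaces [17]. The intuitionistic case is listed as unknown in [13], and the related case of open maps is raised in [8]. The fragment without asymptotic operators is well understood [20]. Bezhanishvili et al. [5] recently extended it by 'previous' and spatial reachability, leaving 'eventually' and 'henceforth' for future work.

There are two obstacles to using the quasimodels of [11, 13] for compact invertible systems.

First, the model built from a quasimodel consists of the paths that fulfil all their eventualities, and it need not be compact. A limit of paths that postpone an eventuality for longer and longer never fulfils it. Such a limit must be given new labels, and these bring new obligations in both directions of time.

Second, a point witnessing the failure of an implication needs a past as well as a future. The bound on the size of quasimodels in [13] provides only the future.

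### 1.3. Our results

Our language has future and past versions of 'next', 'until' and Kremer's 'henceforth', all inclusions between formulas, and those implications in which one side denotes an invariant set. In particular it has negation. We call its formulas *tame*. We prove the following.

1. Validity of tame formulas over homeomorphisms of compact metric spaces is decidable, and coincides with validity over homeomorphisms of the Cantor set (Theorem 7.4).
2. The fragment without 'henceforth' in which all implications are global is decidable in exponential time (Theorem 7.5). This responds to the question in [13] of whether syntactic restrictions yield useful logics of lower complexity.
3. It is decidable whether a Boolean combination of inclusions between closed sets, built using images, maximal invariant subsets, orbit closures, limit sets and closures of complements, holds in all compact invertible systems (Corollary 8.1).

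We know of no earlier decision procedure for statements of the last kind. Formulas that are not tame are outside the scope of this paper.

We overcome the first obstacle by describing long orbit segments by finitely many *profiles*, each of which can be cut into segments with profiles from the same finite list. Unfolding this description produces a compact model. We overcome the second by a Baire category argument, which is where tameness is used.

Types, sensible pairs and the general quasimodel strategy come from [11, 13]. Replacing a segment by another with the same finite summary goes back to Büchi [9]. Building Cantor systems from nested blocks is standard [2, 14]. Our quasimodels have to control whether waiting times are bounded, a theme studied for automata in [6], but we use no result from that theory.

### Layout

- §2. Notions from topological dynamics.
- §3. The language, its semantics and the tame formulas.
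- §4. Links, profiles and quasimodels.
- §5. Construction of a compact model from a quasimodel.
- §6. Finite labellings of compact models.
- §7. Extraction of a quasimodel from a compact model, and decidability.
- §8. Attractors and limit sets.
- §9. Concluding remarks.

## 2. Notions from Topological Dynamics

A *compact system* is a pair $(X,f)$, where $X$ is a non-empty compact metric space and $f$ is a homeomorphism of $X$. A set $A$ is *invariant* if $f(A)=A$. For closed $N\subseteq X$, put
$$\mathrm{Inv}^+(N)=\bigcap_{n\ge0}f^{-n}N,\qquad \mathrm{Inv}^-(N)=\bigcap_{n\ge0}f^{n}N,\qquad \omega(N)=\bigcap_{k\ge 0}\overline{\bigcup_{n\ge k}f^nN}.$$
Let $\mathrm{Inv}(N)=\mathrm{Inv}^+(N)\cap\mathrm{Inv}^-(N)$, and define $\alpha(N)$ like $\omega(N)$, using $f^{-1}$.

We use Baire's theorem in the following form. If $Y$ is the intersection of an open and a closed subset of $X$, then a countable intersection of dense open subsets of $Y$ is dense in $Y$.

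Intervals $[s,t]$ consist of integers. The letter $\varepsilon$ ranges over $\{+,-\}$.

## 3. Syntax and Semantics

Formulas are given by the grammar
$$\varphi,\psi::=\bot\mid\top\mid p\mid\varphi\wedge\psi\mid\varphi\vee\psi\mid\varphi\Rightarrow\psi\mid\varphi\Rrightarrow\psi\mid{\circ}^\varepsilon\varphi\mid\varphi\,\mathsf U^\varepsilon\psi\mid\Box^\varepsilon\varphi .$$

**Definition 3.1.** A *compact model* is a compact system with an open set $[\![p]\!]$ for each variable $p$. The symbols $\bot,\top,\wedge,\vee$ denote $\varnothing,X,\cap,\cup$, and
$$\begin{aligned}
[\![\varphi\Rightarrow\psi]\!]&=\big((X\setminus[\![\varphi]\!])\cup[\![\psi]\!]\big)^\circ,\\
[\![\varphi\Rrightarrow\psi]\!]&=X\text{ if }[\![\varphi]\!]\subseteq[\![\psi]\!],\text{ and }\varnothing\text{ otherwise},\\
[\![{\circ}^+\varphi]\!]&=f^{-1}[\![\varphi]\!],\\
[\![\varphi\,\mathsf U^+\psi]\!]&=\bigcup_{n\ge0}\Big(f^{-n}[\![\psi]\!]\cap\bigcap_{0\le i<n}f^{-i}[\![\varphi]\!]\Big),\\
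[\![\Box^+\varphi]\!]&=\Big(\bigcap_{n\ge0}f^{-n}[\![\varphi]\!]\Big)^\circ .
\end{aligned}$$
The past operators, with $\varepsilon=-$, are interpreted in the same way using $f^{-1}$ in place of $f$. A formula is *valid* if it denotes $X$ in every compact model, and *falsifiable* otherwise.

The clause for $\Box^+$ is Kremer's [18]; for intuitionistic 'until' see [4]. We abbreviate
$${\sim}\varphi=\varphi\Rightarrow\bot,\qquad\forall\varphi=\top\Rrightarrow\varphi,\qquad\Diamond^\varepsilon\varphi=\top\,\mathsf U^\varepsilon\varphi,\qquad\Diamond^{\pm}\varphi=\Diamond^+\Diamond^-\varphi .$$
Since $f$ is a homeomorphism,
$$[\![\Box^\varepsilon\varphi]\!]=[\![\varphi\wedge{\circ}^\varepsilon\Box^\varepsilon\varphi]\!].\tag{1}$$

**Definition 3.2.** The *invariant formulas* are built with $\wedge,\vee,\Rightarrow$ from $\bot$, $\top$ and formulas of the forms $\varphi\Rrightarrow\psi$, $\Diamond^\pm\varphi$ and $\Diamond^\varepsilon\Box^\varepsilon\varphi$. A formula is *tame* if, in each of its subformulas $\varphi\Rightarrow\psi$, at least one of $\varphi,\psi$ is invariant. It is *geometric* if it contains neither $\Rightarrow$ nor $\Box^\varepsilon$.

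Invariant formulas denote invariant sets; for $\Diamond^\varepsilon\Box^\varepsilon\varphi$ this follows from (1). The connective $\Rrightarrow$ is unrestricted. As $\varphi\Rightarrow\psi$ is valid exactly when $\varphi\Rrightarrow\psi$ is, the restriction does not affect an outermost implication. The characterizations of minimality and Poincaré recurrence in [13] become the tame formulas
$${\sim}\forall{\sim}p\Rrightarrow\Diamond^+p\qquad\text{and}\qquad p\Rrightarrow{\sim}{\sim}{\circ}^+\Diamond^+p .$$

**Example 3.3.** The formula $\forall\Diamond^+p\Rrightarrow\forall\Diamond^-p$ is valid. If the sets $f^{-n}[\![p]\!]$, $n\ge0$, cover $X$, then those with $n\le N$ do for some $N$, and we may apply $f^N$ to this cover. Compactness is needed: the formula fails for $n\mapsto n+1$ on $\mathbb Z$ when $[\![p]\!]$ is the set of positive integers.

## 4. Links and Quasimodels

Until the end of §7, $\Sigma$ is a finite set of tame formulas, closed under subformulas, that contains $\Diamond^\varepsilon\Box^\varepsilon\varphi$ whenever it contains $\Box^\varepsilon\varphi$. Every tame formula belongs to such a set of linear size. All definitions are symmetric under time reversal, so we usually argue only for the future.

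### 4.1. Frames

A *type* is a set $\Phi\subseteq\Sigma$ that obeys the classical truth conditions for the formulas $\bot$, $\top$, $\varphi\wedge\psi$, $\varphi\vee\psi$ of $\Sigma$, and that contains $\psi$ whenever it contains $\varphi$ and one of $\varphi\Rightarrow\psi$, $\varphi\Rrightarrow\psi$.

A pair of types $(\Phi,\Psi)$ is *sensible* if the following hold for formulas in $\Sigma$:

- ${\circ}^+\varphi\in\Phi$ iff $\varphi\in\Psi$;
- $\varphi\,\mathsf U^+\psi\in\Phi$ iff $\psi\in\Phi$, or $\varphi\in\Phi$ and $\varphi\,\mathsf U^+\psi\in\Psi$;
- $\Box^+\varphi\in\Phi$ iff $\varphi\in\Phi$ and $\Box^+\varphi\in\Psi$;
- the same conditions for the past operators, with $\Phi$ and $\Psi$ exchanged.

**Definition 4.1.** A *frame* consists of a finite poset $(Q,\le)$ of *worlds*, binary relations $\to$ and $\lhd$ on $Q$, and a monotone map $\ell$ from worlds to types, such that:

- **(Q1)** all types $\ell(w)$ contain the same formulas of the form $\varphi\Rrightarrow\psi$;
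- **(Q2)** if $w\to w'$, then $(\ell(w),\ell(w'))$ is sensible;
- **(Q3)** $\lhd$ is reflexive, and $v\lhd w$ implies $w\le v$;
- **(Q4)** if $w\to w'$, then for each $v\lhd w$ there is $v'\lhd w'$ with $v\to v'$, and for each $v'\lhd w'$ there is $v\lhd w$ with $v\to v'$;
- **(Q5)** if $(\varphi\Rightarrow\psi)\in\Sigma\setminus\ell(w)$, then some $v\lhd w$ has $\varphi\in\ell(v)$ and $\psi\notin\ell(v)$.

Read $v\lhd w$ as saying that points labelled $v$ accumulate at every point labelled $w$.

A *path* is a map $\pi$ from an interval to $Q$ with $\pi(t)\to\pi(t+1)$ throughout. We compare paths pointwise, under both $\le$ and $\lhd$, and translate them in time freely.

The *future eventualities* of $w$ are the formulas $\varphi\,\mathsf U^+\psi\in\ell(w)$, and the *past eventualities* are those of the form $\varphi\,\mathsf U^-\psi$. A path $\pi$ *fulfils* $\varphi\,\mathsf U^\varepsilon\psi$ at time $t$ if $\psi\in\ell(\pi(t))$. Any larger path then does so too. By (Q2),

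> (†) a future eventuality of $\pi(s)$ that is not fulfilled in $[s,t]$ is an eventuality of $\pi(t)$.

### 4.2. Links

The *summary* of a path $\pi$ on $[s,t]$ is
$$\Big(\pi(s),\ \pi(t),\ \bigcup_{s\le i\le t}\ell(\pi(i)),\ \bigcap_{s\le i\le t}\ell(\pi(i))\Big).$$
Summaries are ordered componentwise, and larger paths have larger or equal summaries. The summary of a concatenation is determined by those of its parts. Let $h$ be the largest size of a chain of summaries.

**Definition 4.2.** A *link* on $[s,t]$, where $s<t$, is a triple $(a,\Pi,b)$. Here $\Pi$ is a non-empty, linearly ordered set of paths on $[s,t]$, and $a,b$ are worlds with $a\le\pi(s)$ and $b\le\pi(t)$, where $\pi$ is the least path of $\Pi$.

We call $a,b$ the *anchors* of the link, and $(a,\pi(s))$, $(b,\pi(t))$ its left and right *gates*. Its *profile* is $(a,S,b)$, where $S$ is the set of summaries of the paths in $\Pi$. A *subprofile* is obtained by shrinking $S$ to a non-empty subset.

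A link represents a bundle of nearby orbit segments that begin close to a point labelled $a$ and end close to a point labelled $b$.

A link is a *forward exit* from its left gate if $\pi$ fulfils all future eventualities of $\pi(s)$. It is a *backward exit* from its right gate if $\pi$ fulfils all past eventualities of $\pi(t)$. It *omits* $\varphi$ if $\varphi\notin\ell(\pi(i))$ for some $i$. These notions, like the gates, depend only on the profile.

**Definition 4.3.** Let $D$ be a set of profiles, and let $(a,\Pi,b)$ be a link on $[0,m]$ with least path $\pi$. A *splitting over $D$* of this link consists of

- times $0<t_0<\dots<t_r<m$, with $r\ge2$;
- worlds $c_0,\dots,c_r$;
- paths $\gamma_1,\dots,\gamma_r$ below $\pi$, where $\gamma_i$ is defined on $[t_{i-1},t_i]$, except that $\gamma_1$ extends back to $0$ and $\gamma_r$ extends on to $m$.

The requirements are as follows.

- **(S1)** For $1\le i\le r$, the restrictions to $[t_{i-1},t_i]$ of the paths in $\{\gamma_i\}\cup\Pi$ form a link with anchors $c_{i-1},c_i$, whose profile $\tau_i$ belongs to $D$.
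- **(S2)** $\gamma_1(0)=a$ and $c_0=c_1$. Each path in $\{\gamma_1\}\cup\Pi$ has the same value at $t_0$ and $t_1$. The profile $\tau_1$ is a forward exit.
- **(S3)** $\gamma_r(m)=b$ and $c_{r-1}=c_r$. Each path in $\{\gamma_r\}\cup\Pi$ has the same value at $t_{r-1}$ and $t_r$. The profile $\tau_r$ is a backward exit.
- **(S4)** For $i<r$, the path $\pi$ fulfils each future eventuality of $\gamma_i(t_i)$ in $[t_i,m]$. For $i>1$, it fulfils each past eventuality of $\gamma_i(t_{i-1})$ in $[0,t_{i-1}]$.

Thus the first and last pieces are loops, which can be repeated.

**Definition 4.4.** A *quasimodel* is a frame together with a set $W\subseteq Q\times Q$ and a set $D$ of profiles such that:

- **(D1)** $D$ is closed under subprofiles, and the gates of its members belong to $W$;
- **(D2)** each member of $D$ is the profile of a link with a splitting over $D$;
- **(D3)** if $(a,w)\in W$ and $v\lhd w$, then $(a,v)\in W$;
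- **(D4)** $D$ contains a forward and a backward exit from each member of $W$;
- **(D5)** if $(a,w)\in W$ and $\Box^+\varphi\in\Sigma\setminus\ell(w)$, then for some $v\lhd w$ there is a forward exit from $(a,v)$ in $D$ that omits $\varphi$, and likewise for $\Box^-$ and backward exits;
- **(D6)** if $(\varphi\Rrightarrow\psi)\in\Sigma$ is absent from the labels, then some $(a,w)\in W$ has $\varphi\in\ell(w)$ and $\psi\notin\ell(w)$.

The quasimodel *falsifies* $\varphi\in\Sigma$ if $\varphi\notin\ell(w)$ for some $(a,w)\in W$.

**Lemma 4.5.** *Suppose that $D$ is closed under subprofiles. Whether a given profile belongs to a link with a splitting over $D$ can be decided in time $(\#Q\cdot2^{\#\Sigma})^{O(h)}$. Consequently, being a quasimodel is a decidable property.*

*Proof.* In a link with a splitting, keep only the least path with each summary. This preserves the profile and the least path. Each $\tau_i$ is replaced by a subprofile with the same least summary. So we may assume that $\Pi$ has one path for each summary, and hence at most $h$ paths.

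A non-deterministic finite automaton can read such a link from left to right while guessing the splitting. It stores:

- the summaries of the paths of $\Pi$ up to the present time;
- the summaries of the paths on the current piece, and the left anchor of that piece;
- the future eventualities that (S4) still requires $\pi$ to fulfil;
- whether it is in the initial segment, the first piece, a middle piece, the last piece or the final segment.

The past requirements in (S4) are checked against the stored summary of $\pi$. The automaton has $(\#Q\cdot2^{\#\Sigma})^{O(h)}$ states, and the question is whether it accepts some word. The other conditions on quasimodels are finite checks. ∎

## 5. Producing Compact Models from Quasimodels

Fix a quasimodel with $W\ne\varnothing$. For each $\tau\in D$, fix a link of profile $\tau$ and a splitting of it over $D$.

The points of our model will be infinite arrays. Columns represent times, and successive rows give more and more information about the label. This lets a formula be true at each point of a convergent sequence and false at its limit: it only has to appear in later and later rows.

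### 5.1. Blocks

An *edge* is a pair $(w,w')$ with $w\to w'$. Edges are ordered componentwise. An *array* has an edge in each position, with rows numbered $1,2,\dots$ and columns indexed by integers. In all our arrays, the entries in a column are non-decreasing in the row number.

An array *on* $[s,t]$ has columns $s,\dots,t-1$. A row *carries* a path $\gamma$ on $[s,t]$ if its entry in column $i$ is $(\gamma(i),\gamma(i+1))$ for $s\le i<t$. An *occurrence* of an array with $n$ rows in another array is a copy of it in the first $n$ rows and in consecutive columns.

For $\tau\in D$ and $n\ge0$ we define the *block* $B_n(\tau)$ of *level* $n$. It consists of an array with $n$ rows and a link of profile $\tau$ on the same interval, with one path for each summary. The least of these paths is the *guide* of the block, and it will lie above every row.

For $B_0(\tau)$, take the fixed link, keeping the least path with each summary. For $n\ge1$, use the fixed splitting and place side by side
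$$\underbrace{I\ \ B_0(\tau_1)\cdots B_{n-1}(\tau_1)}_{\text{left ramp}}\ \ B_{n-1}(\tau_2)\cdots B_{n-1}(\tau_{r-1})\ \ \underbrace{B_{n-1}(\tau_r)\cdots B_0(\tau_r)\ \ I'}_{\text{right ramp}},$$
where $I$ and $I'$ are copies of $[0,t_0]$ and $[t_r,m]$.

Over $I$ all $n$ rows carry $\gamma_1$, and over $I'$ they carry $\gamma_r$. Over a sub-block of level $k$, rows $1,\dots,k$ are those of the sub-block, and rows $k+1,\dots,n$ carry its guide.

Each path $\pi'$ of the fixed link is rebuilt as follows. Over $I$ and $I'$ it is unchanged. Over a sub-block of profile $\tau_i$, it follows the path of that sub-block that has the same summary as $\pi'{\restriction}[t_{i-1},t_i]$. By (S2) and (S3) these pieces fit together, and the summary of $\pi'$ is preserved. The rebuilt paths are ordered like the original ones, and they lie above every row. Keeping the least path with each summary completes the definition.

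For $k\le n$, the *left ramp of height $k$* consists of the first $k$ rows over $I\,B_0(\tau_1)\cdots B_{k-1}(\tau_1)$. It depends only on $\tau$ and $k$. Right ramps of height $k$ are defined symmetrically. Blocks of level $k$ and ramps of height $k$ have more than $k$ columns. By (S2) and (†),

> (‡) for $k\ge1$, the top row of the left ramp of height $k$ carries a path that starts at the left anchor of $\tau$ and fulfils all future eventualities of that anchor.

### 5.2. Patches

A *patch of height $n$* is an array with $n$ rows on an interval $[s,t]$, together with a path $\gamma$ on $[s,t]$, its *guide*, and two *gates* $(a,\gamma(s)),(b,\gamma(t))\in W$. If $n\ge1$, the top row carries $\gamma$.

**Definition 5.1.** Patches are generated by the following rules.

- **(P1)** The block $B_n(\tau)$, with its guide added as row $n+1$ and with the gates of $\tau$, is a patch of height $n+1$.
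- **(P2)** Suppose that the right anchor of $\tau\in D$ is the left anchor of $\tau'\in D$. The final segment $I'$ of $\tau$, followed by the initial segment $I$ of $\tau'$, is a patch of height $0$. Its guide is $\gamma_r$ followed by $\gamma'_1$. Its left gate is the right gate of $\tau_r$, and its right gate is the left gate of $\tau'_1$. Here primes refer to the splitting of $\tau'$.
- **(P3)** Let $P$ be a patch of height $n$ on $[s,t]$, with guide $\gamma$ and gates $(a,\gamma(s))$, $(b,\gamma(t))$. Let $\delta\lhd\gamma$ be a path on $[s,t]$. Let $\sigma\in D$ be a backward exit from $(a,\delta(s))$ and $\sigma'\in D$ a forward exit from $(b,\delta(t))$. Form
$$B_n(\sigma)\ \ P\ \ B_n(\sigma')$$
and add a row carrying the guide of $B_n(\sigma)$, then $\delta$, then the guide of $B_n(\sigma')$. The result is a patch of height $n+1$, whose gates are the left gate of $\sigma$ and the right gate of $\sigma'$.

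By (D3) and (D4), rule (P3) can be applied to every $P$ and every $\delta\lhd\gamma$, including $\delta=\gamma$. There are finitely many patches of each height. A patch of height $n\ge1$ begins and ends with blocks of level $n-1$, whose outer anchors are those of its gates.

Start from (P2) and apply (P3) $k$ times, with $\delta=\gamma$, $\sigma=\tau_r$ and $\sigma'=\tau_1'$. The result is the right ramp of height $k$ of $\tau$, followed by the left ramp of height $k$ of $\tau'$. We call this patch a *valley of height $k$*. It occurs wherever two blocks of level at least $k$ meet at a common anchor.

Every patch $P$ is obtained from a *seed*, given by (P1) or (P2), through a sequence of *stages*, given by (P3). The *constituent blocks* of $P$ are the blocks used in these steps and, recursively, their sub-blocks.

**Lemma 5.2.** *Let $B$ be a constituent block of level $n$ of a patch $P$.*

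1. *Row $n+1$ of $P$ carries the guide of $B$. Hence a patch of height $n+1$ occurs in the columns of $B$.*
2. *If $n\ge1$, then at each end of $B$ that is not an end of $P$, the block $B$ meets a constituent block of level at least $n-1$ at a common anchor.*

*Proof.* The first claim holds by construction.

For the second, there are three possibilities. A sub-block of positive level lies between two sub-blocks whose levels differ from its own by at most one, and the anchors match by (S1)–(S3). A block added by (P3) meets an end block of the previous stage, of level $n-1$, and at its other end it meets the block of level $n+1$ added at the next stage, if there is one. The block in a seed (P1) meets the two blocks added at the next stage, if there is one. ∎

Let $L_k$ be the largest number of columns in a patch of height at most $k+2$. The next two lemmas give the uniform control needed for limits of patches.

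**Lemma 5.3.** *Let $k\ge1$ and let $P$ be a patch of height at least $k+2$. Let $J$ be a set of at most $k$ consecutive columns of $P$, with at least $L_k$ further columns on each side. Then $J$ lies in an occurrence in $P$ of a patch of height $k$, $k+1$ or $k+2$.*

*Proof.* If $J$ crosses a point where two blocks of level at least $k$ meet at a common anchor, then $J$ lies in the valley of height $k$ at that point, and we are done. Assume that it crosses no such point.

Suppose first that $J$ lies in a constituent block of level at least $k$. Take a smallest one, $B$, of level $n$. If $n\le k+1$, apply Lemma 5.2(1).

Otherwise $n\ge k+2$. Outside its two ramps of height $k$, the block $B$ is covered by sub-blocks of level at least $k$. By minimality and our assumption, $J$ must meet one of these ramps. It then lies in the corresponding ramp of height $k+1$. That ramp has at most $L_k$ columns, so this end of $B$ is not an end of $P$. By Lemma 5.2(2), $B$ meets a block of level at least $k+1$ there. Thus $J$ lies in a valley of height $k+1$.

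Now suppose that $J$ lies in no constituent block of level at least $k$. Let $P'$ be the first stage of $P$, counting the seed, that has height at least $k+1$ and contains $J$. If its height is $k+1$, we are done.

Otherwise $P'$ is not a seed, since such a seed is a block of level at least $k$. So $P'$ consists of a stage of height at least $k+1$ between two blocks of level at least $k+1$. None of these three parts contains $J$. Hence $J$ crosses a point where two blocks of level at least $k$ meet at a common anchor, contrary to our assumption. ∎

**Lemma 5.4.** *Let $k\ge2$ and let $P$ be a patch of height greater than $k$. Suppose that row $k$ has the entry $(w,w')$ in column $t$, and that at least $L_k$ columns of $P$ lie to the right of $t$. Then the guide of $P$ fulfils each future eventuality of $w$ at some time $\ge t$.*

*Proof.* Suppose that the guide of $P$ fulfils the future eventuality $\theta$ of $w$ at no time $\ge t$. Then neither does any path carried by a row of $P$.

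*Claim.* If column $t$ lies in a constituent block $B$ of level $n\ge k$, then it lies in the right ramp of height $k$ of $B$, and $\theta$ belongs to the label of the right anchor of $B$.

We use induction on $n$. The top row of $B$ carries a path on the left ramp, on each middle sub-block, and on the right ramp. The value at $t$ of the relevant path is at least $w$. By (†), $\theta$ is an eventuality of its last world.

On the left ramp or a middle sub-block, this last world is $\gamma_i(t_i)$ for some $i<r$. From that time on, the guide of $B$ has the same summary as $\pi{\restriction}[t_i,m]$. So it fulfils $\theta$ by (S4), a contradiction. Hence $t$ lies in the right ramp, whose last world is the right anchor of $B$.

If $t$ is not in the right ramp of height $k$, then it lies in a sub-block $B_{n'}(\tau_r)$ with $k\le n'<n$. By the induction hypothesis, $\theta$ belongs to the label of the right anchor of this sub-block. That anchor is the left anchor of the next sub-block, which has level $n'-1\ge1$. This contradicts (‡), and the Claim follows.

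If $t$ lies in a constituent block of level at least $k$, the Claim shows that the right end of this block is not the right end of $P$. By Lemma 5.2(2), the block is followed by one of positive level with the same anchor. This again contradicts (‡).

Otherwise, the seed of $P$ has height at most $k$, and $t$ lies in the stage of height $k$. The guide $\gamma$ of that stage has $\gamma(t)=w$. The next stage uses a path $\delta\ge\gamma$, so by (†), $\theta$ is an eventuality of the last world of $\delta$. The forward exit attached there fulfils $\theta$, a contradiction. ∎

### 5.3. The limit model

Let $X$ be the set of arrays $x$ with rows $1,2,\dots$ and columns $\mathbb Z$ such that every finite array occurring in $x$ occurs in some patch. This is a closed, shift-invariant subset of a countable power of a finite set. Let $f$ be the shift, $(fx)(n,t)=x(n,t+1)$.

Each column of $x\in X$ is eventually constant. Let $\lambda_x(t)$ be the first component of the eventual entry in column $t$.

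**Lemma 5.5.**

1. *For $x\in X$ and $j\ge0$, patches of arbitrarily large height occur in $x$ in positions covering the columns $[-j,j]$.*
2. *The map $\lambda_x$ is a path, and it lies above the guide of every patch of positive height occurring in $x$. For each $t$, it fulfils every future eventuality of $\lambda_x(t)$ at a time $\ge t$, and every past one at a time $\le t$.*
3. *Every patch $P$ of positive height occurs in some $x\in X$ such that $\lambda_x$ extends the guide of $P$.*

*Proof.* (1) Take any $k\ge2j+1$. The part of $x$ in rows $1,\dots,k+2$ and columns $[-j-L_k,j+L_k]$ occurs in a patch. Lemma 5.3 gives a patch of height between $k$ and $k+2$ covering $[-j,j]$. It has at most $L_k$ columns, so it lies inside this part of $x$.

(2) If the height in (1) is large enough, the top row of the patch consists of the eventual entries on $[-j,j]$. So $\lambda_x$ is a path, and the eventual entry in column $t$ is $(\lambda_x(t),\lambda_x(t+1))$. The statement about guides follows from the monotonicity of columns.

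Given $t$, choose $k\ge2$ such that column $t$ has reached its eventual entry by row $k$. Apply Lemma 5.4 to a patch of height greater than $k$ that occurs in $x$ and covers $[t-L_k,t+L_k]$. Past eventualities are symmetric.

(3) Apply (P3) infinitely often, always with $\delta=\gamma$, and take the union. ∎

By (D4) and Lemma 5.5(3), $X$ is non-empty. For $\varphi\in\Sigma$ put
$$O_\varphi=\{x\in X:\varphi\in\ell(\lambda_x(0))\}.$$
This set is open, since membership is witnessed by a single entry of $x$. Interpret each variable $p\in\Sigma$ by $O_p$, and the other variables arbitrarily.

**Proposition 5.6.** *For every $\varphi\in\Sigma$ we have $[\![\varphi]\!]=O_\varphi$. Every formula falsified by the quasimodel is falsified in this compact model.*

*Proof.* First, for each $(a,w)\in W$ there is $x\in X$ with $\lambda_x(0)=w$. To see this, apply (P1) to a forward exit from $(a,w)$ and use Lemma 5.5(3). So the second assertion follows from the first, which we prove by induction.

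The cases of variables, constants, $\wedge$ and $\vee$ are immediate. Those of ${\circ}^\varepsilon$ and $\mathsf U^\varepsilon$ follow from (Q2) and Lemma 5.5(2). The case of $\Rrightarrow$ follows from (Q1), the definition of types, (D6) and the preceding observation.

*Implication.* The open set $O_{\varphi\Rightarrow\psi}$ is disjoint from $O_\varphi\setminus O_\psi$, so it is contained in $[\![\varphi\Rightarrow\psi]\!]$.

Conversely, let $x\notin O_{\varphi\Rightarrow\psi}$ and $j\ge1$. Take a patch $P$ of height at least $j$ that occurs in $x$ and covers $[-j,j]$. Its guide $\gamma$ has $\gamma(0)\le\lambda_x(0)$, so $(\varphi\Rightarrow\psi)\notin\ell(\gamma(0))$. By (Q5) and (Q4), there is a path $\delta\lhd\gamma$ on the same interval with $\varphi\in\ell(\delta(0))$ and $\psi\notin\ell(\delta(0))$.

Apply (P3) with $\delta$, and then Lemma 5.5(3). We obtain $x'\in O_\varphi\setminus O_\psi$ that agrees with $x$ in the first $j$ rows on $[-j,j]$. As $j$ was arbitrary, $x\notin[\![\varphi\Rightarrow\psi]\!]$.

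*Henceforth.* By (Q2), the forward orbit of each point of the open set $O_{\Box^+\varphi}$ stays in $O_\varphi$. Hence $O_{\Box^+\varphi}\subseteq[\![\Box^+\varphi]\!]$.

Conversely, let $x\notin O_{\Box^+\varphi}$. Choose $P$ and $\gamma$ as before, and let $t$ be the right endpoint of $P$. If $\varphi\notin\ell(\gamma(i))$ for some $i\in[0,t]$, apply (P3) with $\delta=\gamma$. Otherwise (Q2) gives $\Box^+\varphi\notin\ell(\gamma(t))$. Then (D5) gives $v\lhd\gamma(t)$ and a forward exit that omits $\varphi$. Apply (P3) with this exit and with a path $\delta\lhd\gamma$ ending in $v$, which exists by (Q4).

In either case, Lemma 5.5(3) gives a point that agrees with $x$ in the first $j$ rows on $[-j,j]$ and whose forward orbit leaves $O_\varphi$. So $x\notin[\![\Box^+\varphi]\!]$. The case of $\Box^-$ is symmetric. ∎

## 6. Labelling Compact Models

We now turn to the converse. Fix a compact model on $(X,f)$, and write $\ell(x)=\{\varphi\in\Sigma:x\in[\![\varphi]\!]\}$. Put $s=\#\Sigma$, and define
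$$n_0=0,\qquad e_d=2^{s+n_d},\qquad n_{d+1}=n_d+e_d2^{e_d}.$$

**Proposition 6.1.** *There are a frame with at most $n_{s+1}$ worlds and a map $\rho\colon X\to Q$ such that:*

- **(R1)** *$\ell(\rho(x))=\ell(x)$ and $\rho(x)\to\rho(fx)$ for all $x$;*
- **(R2)** *$\{z:w\le\rho(z)\}$ is open for each world $w$;*
- **(R3)** *if $v\lhd\rho(x)$, then every neighbourhood of $x$ contains a point $z$ with $\rho(z)=v$;*
- **(R4)** *if $\Box^+\varphi\in\Sigma\setminus\ell(x)$, then every neighbourhood of $x$ contains a point $z$ with $\rho(z)\lhd\rho(x)$ whose forward orbit leaves $[\![\varphi]\!]$, and likewise for $\Box^-$ and backward orbits.*

*Proof.* Let $\Gamma$ be the set of invariant formulas in $\Sigma$. The *rank* of $x$ is $\#(\Gamma\setminus\ell(x))$. Write $X_d$ for the set of points of rank $d$, and $X_{<d}$ for the set of points of smaller rank.

These sets are invariant, and each $X_{<d}$ is open, so Baire's theorem applies to $X_d$. All points close enough to $x\in X_d$ have rank at most $d$, and those of rank $d$ agree with $x$ on $\Gamma$.

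For a function $g$ with finite range on $Y\subseteq X$, let $g\langle Y,x\rangle$ be the set of values that $g$ takes on $Y$ in every neighbourhood of $x$. For $z$ close enough to $x$, we have $g\langle Y,z\rangle\subseteq g\langle Y,x\rangle$, and also $g(z)\in g\langle Y,x\rangle$ if $z\in Y$.

*Definition of $\rho$.* Suppose that $\rho$ has been defined on $X_{<d}$. For $x\in X_d$, put
$$A(x)=\rho\langle X_{<d},x\rangle,\qquad \rho_0(x)=(\ell(x),A(x)).$$
Order such pairs by inclusion in the first component and reverse inclusion in the second. Then $\rho_0(x)\le\rho_0(z)$ for all $z\in X_d$ close to $x$. In a non-empty open subset of $X_d$, the map $\rho_0$ is therefore constant near any point where it takes a maximal value. So $\rho_0$ is locally constant on a dense open subset of $X_d$.

Let $G_d$ be the set of points whose whole orbit lies in that subset. It is invariant, and it is dense in $X_d$ by Baire's theorem. Define
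$$A^*(x)=\rho_0\langle G_d,x\rangle,\qquad \rho(x)=(\ell(x),A(x),A^*(x)).$$
If $\rho_0$ is constant near $x$ in $X_d$, then $A^*(x)=\{\rho_0(x)\}$. In particular, $\rho_0$ determines $\rho$ on $G_d$. By induction, $\rho$ takes at most $n_d$ values on $X_{<d}$.

*Definition of the frame.* Let $Q$ be the range of $\rho$, labelled by first components. The rank of a point is determined by its world. Put
$$(\Phi,A,A^*)\le(\Psi,B,B^*)$$
if $\Phi\subseteq\Psi$ and either the ranks differ, or $A\supseteq B$ and $A^*\supseteq B^*$. This is a partial order. We have $\rho(x)\le\rho(z)$ for all $z$ close to $x$, which gives (R2).

Let $\to$ consist of the pairs $(\rho(x),\rho(fx))$. For $x\in X_d$, put $v\lhd\rho(x)$ if
$$v=\rho(x)\qquad\text{or}\qquad v\in\rho\langle X_{<d}\cup G_d,x\rangle .$$
The last set is determined by $A(x)$ and $A^*(x)$, so $\lhd$ is well defined. Conditions (R1), (R3) and (Q1)–(Q3) are immediate, using (1) for (Q2).

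*Condition (Q4).* Let $w=\rho(x)$, $w'=\rho(fx)$ and $v\lhd w$. If $v=w$, take $v'=w'$. Otherwise there are points $z_i\in X_{<d}\cup G_d$ converging to $x$ with $\rho(z_i)=v$. We may assume that $\rho(fz_i)$ has a constant value $v'$. Since $X_{<d}\cup G_d$ is invariant, $v'\lhd w'$, and $v\to v'$. The other half is symmetric.

*Condition (Q5).* Let $x\in X_d$ and $(\varphi\Rightarrow\psi)\in\Sigma\setminus\ell(x)$. Then $x$ is in the closure of $Y=[\![\varphi]\!]\setminus[\![\psi]\!]$. If it is in the closure of $Y\cap X_{<d}$, a suitable world belongs to $A(x)$. Otherwise $x$ is in the closure of $Y\cap X_d$. By tameness there are two cases.

- If $\varphi\in\Gamma$, then $\varphi\in\ell(x)$. Also $\psi\notin\ell(x)$, because $[\![\psi]\!]$ is open. Take $v=\rho(x)$.
- If $\psi\in\Gamma$, then $X_d$ misses $[\![\psi]\!]$ near $x$. So, near $x$, the set $Y\cap X_d$ is open in $X_d$. By density, $x$ is in the closure of $Y\cap G_d$, which gives the required world.

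*Condition (R4).* Let $x\in X_d$ with $\Box^+\varphi\in\Sigma\setminus\ell(x)$. Let $H$ be the set of points whose forward orbit leaves $[\![\varphi]\!]$, so that $\overline H=X\setminus[\![\Box^+\varphi]\!]$. If $\Diamond^+\Box^+\varphi\in\ell(x)$, then $x\in H$ by (1), and we take $z=x$. Assume otherwise.

Let $U$ be an open neighbourhood of $x$, small enough that

- its points have rank at most $d$;
- those of rank $d$ agree with $x$ on $\Gamma$;
- $\rho(z)\lhd\rho(x)$ for all $z\in U\cap(X_{<d}\cup G_d)$.

If $H$ meets $U\cap X_{<d}$, we are done. Otherwise $H\cap U\subseteq X_d$. Choose $y\in U\cap G_d$. Since $\Diamond^+\Box^+\varphi$ belongs to $\Gamma$, it is false at $y$, and hence $y\in\overline H$. Any $z\in H\cap U$ close enough to $y$ lies in an open part of $X_d$ on which $\rho_0$ is constantly $\rho_0(y)$. Thus $\rho(z)=\rho(y)\lhd\rho(x)$. ∎

## 7. Extracting Quasimodels from Compact Models

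Keep the compact model, and fix any frame and map $\rho$ satisfying (R1)–(R4). The *path of* a point $z$ is $t\mapsto\rho(f^tz)$. It fulfils all its eventualities in the appropriate direction.

**Definition 7.1.** A *scale* $\mathfrak s$ consists of a finite set $C\subseteq X$, open sets $U_c\ni c$ for $c\in C$ that cover $X$, a real number $\kappa>0$ and an integer $M\ge1$. We require that $\rho(c)\le\rho(z)$ for all $z\in U_c$.

An *$\mathfrak s$-link* is a link $(\rho(c),\Pi,\rho(c'))$ on $[0,m]$, where $c,c'\in C$ and $m\ge M$, such that $\Pi$ consists of the paths of the points of a finite set $Z$ with
$$Z\subseteq U_c,\qquad f^mZ\subseteq U_{c'},\qquad \operatorname{diam}f^tZ<\kappa\quad\text{for }t\in[0,m].$$
Let $D(\mathfrak s)$ be the set of profiles of $\mathfrak s$-links, and let $W(\mathfrak s)=\{(\rho(c),\rho(z)):c\in C,\ z\in U_c\}$.

Scales exist by (R2) and compactness.

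**Lemma 7.2.** *The pair $(W(\mathfrak s),D(\mathfrak s))$ satisfies (D1) and (D3)–(D6). Every value of $\rho$ is the second component of a member of $W(\mathfrak s)$.*

*Proof.* Condition (D1) is clear, and (D3) follows from (R3) because the sets $U_c$ are open. For (D4), let $z\in U_c$ and take $Z=\{z\}$. A sufficiently long forward segment of the orbit of $z$ gives a forward exit, since its endpoint lies in some $U_{c'}$. Backward exits are symmetric. For (D5), do the same with the point of $U_c$ provided by (R4). The remaining claims hold because the sets $U_c$ cover $X$. ∎

The next lemma is the main use of compactness.

**Lemma 7.3.** *For every scale $\mathfrak s$ there is a scale $\mathfrak s'$ such that each member of $D(\mathfrak s')$ is the profile of a link with a splitting over $D(\mathfrak s)$.*

*Proof.* Choose $0<\eta\le\kappa/2$ so that, for each $z\in X$, the open $\eta$-ball around $z$ lies in $U_{c(z)}$ for some $c(z)\in C$.

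Say that $z$ *follows* $y$ on an interval if, at each time $t$ in it, $f^tz$ is at distance less than $\eta$ from $f^ty$ and $\rho(f^ty)\le\rho(f^tz)$. By (R2), the points that follow $y$ on a finite interval form an open neighbourhood of $y$.

*Preparing the middle pieces.* For each $y\in X$, choose $N_y\ge2M$ such that the path of $y$ fulfils within $[-N_y,N_y]$, in the appropriate direction, every eventuality that it has at a time in $[0,2M]$. By compactness there is a finite set $Y$ such that every point follows some $y\in Y$ on $[-N_y,N_y]$. Let $F=\max_{y\in Y}N_y$.

*The new scale.* Let $K=\#C\cdot(\#Q)^{h+1}$. For each $x\in X$, choose times
$$F\le s_0<s_1<\dots<s_{K+1}=T_x,$$
with gaps at least $M$, such that for all $j\le K$ the path of $x$

- fulfils in $[s_j,s_{j+1}]$ each future eventuality that it has at $s_j$;
- fulfils in $[-s_{j+1},-s_j]$ each past eventuality that it has at $-s_j$.

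Let $U'_x$ be the set of points that follow $x$ on $[-T_x,T_x]$. Take a finite subcover, indexed by $C'$, and put
$$\kappa'=\eta,\qquad M'=M+2\max_{x\in C'}T_x .$$
This defines $\mathfrak s'$.

*The splitting.* Consider an $\mathfrak s'$-link on $[0,m]$, given by $Z\subseteq U'_x$ with $f^mZ\subseteq U'_{x'}$. Discarding points without changing the profile, we may assume that $\#Z\le h$. Let $z\in Z$ give the least path $\pi$.

Among the $K+1$ times $s_0,\dots,s_K$ chosen for $x$, there are two, $t_0<t_1$, at which the tuple
$$\big(c(f^tz),\ \rho(f^tx),\ (\rho(f^tz'))_{z'\in Z}\big)$$
has the same value. Let $\gamma_1$ be the path of $x$ on $[0,t_1]$. Working backwards from $m$, with $x'$ placed at time $m$, we likewise obtain the last two cut points $t_{r-1}<t_r$ and the path $\gamma_r$.

Since $m\ge M'$, the interval $[t_1,t_{r-1}]$ has length at least $M$. Cut it into pieces of lengths between $M$ and $2M$; this fixes $r$ and the remaining times. For each such piece $[t_{i-1},t_i]$, choose $y\in Y$ such that $f^{t_{i-1}}z$ follows $y$ on $[-N_y,N_y]$. Let $\gamma_i$ be the path of $y$, started at time $t_{i-1}$. Finally, put $c_i=\rho(c(f^{t_i}z))$ for $0\le i\le r$.

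Each $\gamma_i$ lies below $\pi$. Every orbit used on the $i$-th piece stays at distance less than $\eta$ from the orbit of $z$. So these orbits stay at mutual distance less than $\kappa$, and at the two ends of the piece they lie in $U_{c(f^{t_{i-1}}z)}$ and $U_{c(f^{t_i}z)}$. Each piece has length at least $M$. It is therefore an $\mathfrak s$-link, which proves (S1). Conditions (S2) and (S3) follow from the choice of the first two and last two cut points.

For (S4), the future eventualities of $\gamma_1(t_1)$ are fulfilled by the path of $x$ in $[t_1,T_x]$, where $z$ follows $x$. The past eventualities of $\gamma_r(t_{r-1})$ are symmetric. For a middle piece, the eventualities at its ends are fulfilled by the path of $y$, in the appropriate direction, within $N_y\le F$ steps of $t_{i-1}$. At those times $\pi$ lies above the path of $y$. They belong to $[0,m]$, because $t_1\ge F$ and $m-t_{r-1}\ge F$. ∎

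**Theorem 7.4.** *Let $\varphi\in\Sigma$ and $s=\#\Sigma$. The following are equivalent.*

1. *$\varphi$ is falsifiable on a compact system.*
2. *$\varphi$ is falsified by a quasimodel with at most $n_{s+1}$ worlds.*
3. *$\varphi$ is falsifiable on a homeomorphism of the Cantor set.*

*In particular, validity of tame formulas over compact systems is decidable.*

*Proof.* Assume (1), and take a frame from Proposition 6.1. Iterating Lemma 7.3 gives scales $\mathfrak s_0,\mathfrak s_1,\dots$. There are only finitely many profiles, so $D(\mathfrak s_i)=D(\mathfrak s_j)$ for some $i<j$. Put
$$W=\bigcup_{i\le k<j}W(\mathfrak s_k),\qquad D=\bigcup_{i\le k<j}D(\mathfrak s_k)=\bigcup_{i<k\le j}D(\mathfrak s_k).$$
The two descriptions of $D$, together with Lemma 7.3, give (D2). Lemma 7.2 gives the remaining conditions and shows that the quasimodel falsifies $\varphi$. This proves (2).

Assume (2). Proposition 5.6 gives a countermodel on a zero-dimensional compact metric space. Take its product with the identity map of the Cantor set, and pull back the valuation. The projection is continuous, open, surjective and equivariant, so pulling back commutes with all the connectives. The product space is non-empty, compact, metrizable, zero-dimensional and without isolated points. It is therefore a Cantor set, which proves (3).

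Clearly (3) implies (1). Finally, (2) is decidable by Lemma 4.5 and a finite search. ∎

For geometric formulas, neither the labelling of §6 nor the search is needed.

**Theorem 7.5.** *Validity of geometric formulas $\varphi$ over compact systems is decidable in time $2^{O(|\varphi|^2)}$.*

*Proof.* Let $\Sigma$ be the set of subformulas of $\varphi$, and $s=\#\Sigma$. For each set $\Theta$ of $\Rrightarrow$-formulas in $\Sigma$, form the following frame. Its worlds are the types whose $\Rrightarrow$-formulas are exactly those in $\Theta$. They are ordered by inclusion, $\to$ consists of all sensible pairs, and $\lhd$ is equality.

For any compact model, $\rho=\ell$ satisfies (R1)–(R4) for one of these frames. By the proof of Theorem 7.4, $\varphi$ is falsifiable if and only if it is falsified by a quasimodel on one of them.

Here $h\le4s+1$, so there are $2^{O(s^2)}$ profiles. The pairs $(W,D)$ satisfying (D1)–(D5) are closed under unions, so there is a greatest one. As in Pratt's elimination method [21], we compute it by starting with all gates and profiles and repeatedly deleting those that violate a condition, restoring (D1) before each test of (D2). By Lemma 4.5 this takes time $2^{O(s^2)}$. It remains to check whether the greatest pair satisfies (D6) and falsifies $\varphi$. ∎

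## 8. Attractors and Limit Sets

Write $N_\varphi=X\setminus[\![\varphi]\!]$. Every closed set is $N_p$ for a suitable valuation. Unwinding Definition 3.1 gives the following dictionary, where $N=N_\varphi$.

| Closed set | It is $N_\psi$ for $\psi=$ |
|---|---|
| $f^{-1}(N)$, $f(N)$ | ${\circ}^+\varphi$, ${\circ}^-\varphi$ |
| $\mathrm{Inv}^+(N)$, $\mathrm{Inv}^-(N)$, $\mathrm{Inv}(N)$ | $\Diamond^+\varphi$, $\Diamond^-\varphi$, $\Diamond^\pm\varphi$ |
| $\overline{\bigcup_{n\ge0}f^{-n}N}$, $\overline{\bigcup_{n\ge0}f^{n}N}$ | $\Box^+\varphi$, $\Box^-\varphi$ |
| $\alpha(N)$, $\omega(N)$ | $\Diamond^+\Box^+\varphi$, $\Diamond^-\Box^-\varphi$ |
| $\overline{X\setminus N}$ | ${\sim}\varphi$ |
| $\overline{\mathrm{Inv}(N_\chi)\setminus N}$ | $\varphi\Rightarrow\Diamond^\pm\chi$ |

**Corollary 8.1.** *Consider terms built from variables for closed sets using $\varnothing$, $X$, $\cup$, $\cap$ and the operations in the table. It is decidable whether a Boolean combination of inclusions between such terms holds for all closed sets in all compact systems.*

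*Proof.* Each term denotes $N_\varphi$ for a tame formula $\varphi$. The inclusion $N_\varphi\subseteq N_\psi$ is expressed by $\psi\Rrightarrow\varphi$. Such formulas are invariant and denote $X$ or $\varnothing$, so the connectives act on them classically. Apply Theorem 7.4. ∎

Two classical theorems illustrate what the procedure decides.

**Example 8.2** (Attractor–repeller pairs [10]). Let $N$ be closed and $U$ open, with $f(N)\subseteq U\subseteq N$. Then $A=\mathrm{Inv}(N)$ is an *attractor*, and $A^*=\mathrm{Inv}(X\setminus U)$ is its dual *repeller*. Conley's theorem says that $\omega(K)\subseteq A$ for every closed set $K$ disjoint from $A^*$. With $N=N_p$, $U=[\![q]\!]$ and $K=N_r$, this is the validity of
$$\Big(\forall(p\vee{\circ}^+q)\ \wedge\ (p\wedge q\Rrightarrow\bot)\ \wedge\ \forall(r\vee\Diamond^\pm q)\Big)\Rrightarrow\big(\Diamond^\pm p\Rrightarrow\Diamond^-\Box^-r\big).$$
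The usual proof covers $K$ by the increasing open sets $f^{-n}U$ and takes a finite subcover. The sets $A$ and $A^*$, and the trapping condition $f(N)\subseteq U\subseteq N$, are all expressed by geometric formulas.

**Example 8.3** (The Zubov–Ura–Kimura theorem [22, 15]). Let $N$ be an *isolating neighbourhood*, meaning that $S=\mathrm{Inv}(N)$ lies in the interior of $N$. Then either some point outside $S$ has its whole backward orbit in $N$, or all points close enough to $S$ have their forward orbits in $N$. With $N=N_p$, this is the validity of
$$\Big(\forall(\Diamond^\pm p\vee{\sim}p)\ \wedge\ (\Diamond^\pm p\Rrightarrow\Diamond^-p)\Big)\Rrightarrow\forall\big(\Diamond^\pm p\vee{\sim}\Diamond^+p\big).$$
The usual proof takes points converging to $S$ whose orbits leave $N$, and passes to a limit of their last positions before leaving. This limit has its backward orbit in $N$ and does not belong to $S$.

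## 9. Concluding Remarks

We have shown that tame formulas are decidable over homeomorphisms of compact metric spaces. The procedure covers both directions of time, together with the compactness arguments that connect them.

Our bound for the full tame language is non-elementary. This comes entirely from the recursion on ranks in §6.

**Question 9.1.** What is the exact complexity of tame validity? Is geometric validity $\mathsf{EXPTIME}$-complete?

A continuous map of a compact metric space sends closed sets to closed sets, so past operators make sense without invertibility. Pasts then branch, and links would have to be replaced by trees.

**Question 9.2.** Does Theorem 7.4 extend to continuous maps that need not be invertible?

Finally, Conley's theory also uses pseudo-orbits, which our language does not mention.

**Question 9.3.** Does Corollary 8.1 remain true with an operation for the set of points chain-reachable from a closed set?

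## References

1. E. Akin. *The General Topology of Dynamical Systems.* American Mathematical Society, 1993.
2. E. Akin, E. Glasner and B. Weiss. Generically there is but one self homeomorphism of the Cantor set. *Transactions of the American Mathematical Society* 360, 2008.
3. S. Artemov, J. Davoren and A. Nerode. Modal logics and topological semantics for hybrid systems. Technical Report MSI 97-05, 1997.
4. P. Balbiani, J. Boudou, M. Diéguez and D. Fernández-Duque. Intuitionistic linear temporal logics. *ACM Transactions on Computational Logic* 21, 2020.
5. N. Bezhanishvili, L. Bussi, V. Ciancia, D. Fernández-Duque and D. Gabelaia. Dynamic polyhedral logic. arXiv:2608.25691, 2026.
6. M. Bojańczyk and T. Colcombet. Boundedness in languages of infinite words. *Logical Methods in Computer Science* 13, 2017.
7. J. Boudou, M. Diéguez and D. Fernández-Duque. Complete intuitionistic temporal logics for topological dynamics. *Journal of Symbolic Logic* 87(3):995–1022, 2022.
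8. J. Boudou, M. Diéguez, D. Fernández-Duque and P. Kremer. Exploring the jungle of intuitionistic temporal logics. *Theory and Practice of Logic Programming* 21, 2021.
9. J. R. Büchi. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*, Stanford University Press, 1962.
10. C. Conley. *Isolated Invariant Sets and the Morse Index.* American Mathematical Society, 1978.
11. D. Fernández-Duque. Non-deterministic semantics for dynamic topological logic. *Annals of Pure and Applied Logic* 157:110–121, 2009.
12. D. Fernández-Duque. Dynamic topological logic interpreted over minimal systems. *Journal of Philosophical Logic* 40(6):767–804, 2011.
13. D. Fernández-Duque. The intuitionistic temporal logic of dynamical systems. *Logical Methods in Computer Science* 14(3:3), 2018.
14. R. Herman, I. Putnam and C. Skau. Ordered Bratteli diagrams, dimension groups and topological dynamics. *International Journal of Mathematics* 3, 1992.
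15. J. Hofbauer and J. W.-H. So. Uniform persistence and repellors for maps. *Proceedings of the American Mathematical Society* 107:1137–1142, 1989.
16. B. Konev, R. Kontchakov, F. Wolter and M. Zakharyaschev. Dynamic topological logics over spaces with continuous functions. *Advances in Modal Logic* 6:299–318, 2006.
17. B. Konev, R. Kontchakov, F. Wolter and M. Zakharyaschev. On dynamic topological and metric logics. *Studia Logica* 84:129–160, 2006.
18. P. Kremer. A small counterexample in intuitionistic dynamic topological logic. Unpublished note, 2004.
19. P. Kremer. Dynamic topological S5. *Annals of Pure and Applied Logic* 160:96–116, 2009.
20. P. Kremer and G. Mints. Dynamic topological logic. *Annals of Pure and Applied Logic* 131:133–158, 2005.
21. V. Pratt. Models of program logics. In *20th Symposium on Foundations of Computer Science*, 1979.
22. T. Ura and I. Kimura. Sur le courant extérieur à une région invariante; théorème de Bendixson. *Commentarii Mathematici Universitatis Sancti Pauli* 8, 1960.
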